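\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mthma}{Theorem~A}
\newtheorem*{mthmb}{Theorem~B}
\newtheorem*{mthmc}{Theorem~C}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}

\title{Homology ball fillings of genus--$0$ and genus--$1$ open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct planar contact $3$--manifolds which have infinitely many homotopy inequivalent Stein fillings, although all of their Stein fillings are integral homology balls. We also construct contact $3$--manifolds of support genus at most one with infinitely many contractible Stein fillings, pairwise homeomorphic but not diffeomorphic, and again with no Stein fillings other than homology balls. Finally, we show that a planar contact $3$--manifold can have infinitely many exotic Stein fillings. The $3$--manifolds in all three families are hyperbolic.
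\end{abstract}

\maketitle

\section{Introduction}

Every contact $3$--manifold is supported by open books \cite{Gi}, and the least genus of their pages is called its \emph{support genus}. When this number is zero, that is, when the manifold is \emph{planar}, its Stein fillings are severely restricted. They all come from positive factorizations of one mapping class \cite{W1}, their Euler characteristics are bounded \cite{P,Ka}, and only finitely many homology groups occur among them \cite{BV}.

Baykur and Van Horn-Morris \cite{BV} found contact $3$--manifolds of support genus one with infinitely many homotopy inequivalent Stein fillings, but with a bound on the size of all Stein fillings. Their examples are distinguished by first homology, and they left the planar case open. Baykur \cite{Ba} recently gave planar examples, distinguished by fundamental groups. Ozbagci \cite{Oz} then modified these to get rational homology balls, with first homology of order four. Both families are obtained by adding one $2$--handle to the disk cotangent bundle of the Klein bottle \cite{Oz}, and one handle cannot kill its first homology $\Z\oplus\Z/2$. Our first result removes the homology altogether.

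\begin{mthma}
There are infinitely many planar contact hyperbolic homology spheres, each of which has infinitely many homotopy inequivalent Stein fillings, and all of whose Stein fillings are integral homology balls.
\end{mthma}

\noindent Here the support genus and the homology of the fillings are both as small as possible. One can go on to remove the fundamental group, and ask for fillings which differ only in their smooth structures. To our knowledge, the smallest infinite families of simply connected exotic Stein fillings known so far have $b_2=2$; see Akbulut and Yasui \cite{AY}, and Yasui \cite{Ya} for support genus one.

\begin{mthmb}
There are infinitely many contact hyperbolic homology spheres of support genus at most one, each of which has infinitely many contractible Stein fillings that are pairwise homeomorphic but not diffeomorphic. All of their Stein fillings are integral homology balls.
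\end{mthmb}

\noindent The last assertion is not a consequence of the bound on the genus, since support genus one is now known to allow arbitrarily large Stein fillings \cite{Un}. Exotic families also occur in genus zero:

\begin{mthmc}
There are infinitely many planar contact hyperbolic $3$--manifolds, each of which has infinitely many Stein fillings with $\pi_1\cong\Z$ and $b_2=1$ that are pairwise homeomorphic but not diffeomorphic.
\end{mthmc}

\noindent The natural common strengthening would be a \emph{planar} contact manifold with infinitely many \emph{contractible} Stein fillings. We do not prove this; see Remark~\ref{open}.

All of our examples start from a Stein structure on $N\times[-1,1]$, for a knot exterior $N$, and differ by twisting the boundary along the torus $\partial N\times\{0\}$. For Theorem~A this twist is a partial conjugation, as in \cite{BV,Ba}, with the trefoil exterior in the role of the Klein bottle. For Theorems~B and~C it is the twist behind Gompf's infinite order corks \cite{Go}. Teng \cite{Te} has shown that one of Gompf's corks is Stein, which gives infinitely many contractible Stein domains that are distinct \emph{relative to a marking of the boundary}. We need in addition to fix the contact structure, to forget the marking, and to control the genus and the remaining fillings. To forget the marking we follow the strategy of Akbulut and Ruberman \cite{AR}, using Stein cobordisms which do not raise the genus (Proposition~\ref{hyp}).

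\section{Background}

Manifolds are smooth and oriented, and homology has integer coefficients. We put $I=[-1,1]$, and write $DN=\partial(N\times I)$ for the double of $N$. Stein and Weinstein structures are considered up to deformation, so we use the two interchangeably.

\subsection{Contact $3$--manifolds and supporting open books}

We write $(\Sigma,\phi)$ for the open book with page $\Sigma$ and monodromy $\phi$, and $t_c$ for the right-handed Dehn twist along $c$. The contact structure supported by an open book is unique up to isotopy, and is unchanged by positive stabilization \cite{Gi}. We only use stabilizations which add a hole to the page, and so preserve its genus.

A homologically essential curve $c$ on a page can be made Legendrian, and $(\Sigma,t_c\phi)$ results from attaching a Weinstein handle along it. If we first add a hole together with a twist around it, and slide $c$ over that hole, then the knot type of $c$ is unchanged and its framing drops by one \cite{Et}. Hence the framing of the handle can be made as negative as we wish without changing the genus.

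To \emph{cap off} a binding component is to attach a $2$--handle along it with the page framing. This fills the corresponding hole of the page. If we cap off a proper subset of the binding of a Stein filled open book, the symplectic form extends over the handles and gives a weak filling of the new open book \cite[Theorem~5]{W2}.

\subsection{Stein fillings, Lefschetz fibrations and torus twists}

A factorization of $\phi$ into twists along homologically essential curves $c_1,\dots,c_l$ defines a Lefschetz fibration whose total space $X$ is a Stein filling of $(\Sigma,\phi)$. It satisfies $\chi(X)=\chi(\Sigma)+l$, and $\pi_1(X)$ is the quotient of $\pi_1(\Sigma)$ by the $c_i$.

We will use Avdek's Liouville connected sum \cite{Av}. Given two disjoint Liouville embeddings of a surface $\Sigma$ into the boundary of a possibly disconnected Liouville domain, one can join them by a handle $\Sigma\times I\times I$. The result is a Liouville domain, and it is Stein if the original one is. If the two surfaces are pages of $(\Sigma,\phi_1)$ and $(\Sigma,\phi_2)$, the new boundary is supported by $(\Sigma,\phi_1\phi_2)$.

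Let $T$ be a torus in a $3$--manifold $Y$ and let $\sigma\in H_1(T)$. The \emph{twist} $h_\sigma$ is the diffeomorphism of $Y$ given by $(x,t)\mapsto(x+t\sigma,t)$ on a collar $T\times[0,1]$, and by the identity elsewhere. Up to isotopy, $\sigma\mapsto h_\sigma$ is a homomorphism.

Suppose that $Y$ lies in a closed $4$--manifold $Z_0$ and that $\sigma$ is primitive. Cutting along $Y$ and regluing by $h_\sigma^n$ gives the same manifold $Z_n$ as the surgery on $T$ which kills $m\pm n\sigma$, where $m$ is the meridian \cite{Go}. Let $Z_\infty$ be the surgery which kills $\sigma$, and let $L\subset Z_\infty$ be its core torus. Assume that $b^+(Z_0)>1$, that $T$ is null-homologous, and that the push-off of $\sigma$ is null-homologous in the complement of $T$. The formula of Morgan, Mrowka and Szab\'o \cite{MMS}, in the form used in \cite{FPS}, then reads
\begin{equation}\label{mms}
\SW_{Z_n}(\mathfrak s_n)=\SW_{Z_0}(\mathfrak s_0)\pm n\sum_{i\in\Z}\SW_{Z_\infty}(\mathfrak s+i\,\mathrm{PD}[L]).
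\end{equation}
Here $\mathfrak s$ is any spin$^c$ structure with $c_1(\mathfrak s)\cdot L=0$, and $\mathfrak s_n$ agrees with $\mathfrak s$ away from the surgery.

If $Z_\infty$ is symplectic with canonical spin$^c$ structure $\mathfrak s$, then Taubes \cite{Ta} shows that $\SW(\mathfrak s)=\pm1$, and that $\SW(\mathfrak s+e)=0$ whenever $e\neq0$ and $e\cdot[\omega]=0$. Also $c_1(\mathfrak s)\cdot L=0$, by the adjunction inequality. So if $[\omega]\cdot L=0$, the sum in \eqref{mms} equals $\pm1$.

\section{Preliminary results}

The following structure is common to all of our examples.

\begin{definition*}
A \emph{splitting curve} for $(\Sigma,\phi)$ is a separating curve $\gamma\subset\Sigma$, with part of $\partial\Sigma$ on each side, such that $\phi$ is the identity on an annulus $A$ around $\gamma$. It sweeps out a separating torus $T_\gamma$ in the open book. A Stein filling $X$ of such an open book is a \emph{model} for a $3$--manifold $N$ with torus boundary if some diffeomorphism $X\to N\times I$ takes $T_\gamma$ to $\partial N\times\{0\}$. The image of $\gamma$ is the \emph{slope} of the model.
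\end{definition*}

\begin{lemma}\label{contact}
Every twist along $T_\gamma$ is isotopic to a contactomorphism.
\end{lemma}

\begin{proof}
Write $\phi=\phi_+\phi_-$, with factors supported on the two sides of $A$. Both $t_\gamma$ and $\phi_+$ commute with $\phi$. Applying either of them to every page therefore gives a diffeomorphism which preserves the open book. By uniqueness of the supported contact structure and Gray stability, it is isotopic to a contactomorphism.

The first diffeomorphism is $h_{\pm\gamma}$. For the second, follow the monodromy flow once around on the $+$ side, keep the $-$ side fixed, and interpolate over $A$. This isotopy shows that it is isotopic to $h_{\pm\ell}$, where $\ell$ is a closed flow line on $T_\gamma$. Finally, $\gamma$ and $\ell$ generate $H_1(T_\gamma)$.
\end{proof}

\begin{lemma}\label{glue}
For $i=1,2$, let $X_i$ be a model for $N_i$ with open book $(\Sigma_i,\phi_i)$. View $\Sigma_i$ as $A$ with $1$--handles attached, and let $\Sigma$ be $A$ with both sets of handles attached, their feet being interleaved in any way. Then $(\Sigma,\phi_1\phi_2)$ bounds a model for the union of $N_1$ and $N_2$ along annuli around the two slopes. Its slope is the core of these annuli.
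\end{lemma}

\begin{proof}
Extend $\phi_i$ to $\Sigma$ by the identity. Then $(\Sigma,\phi_i)$ is filled by $X_i$ with $1$--handles attached. The Liouville connected sum of these two fillings along a page is a Stein filling $X$ of $(\Sigma,\phi_1\phi_2)$, and $\gamma$ is still a splitting curve.

Smoothly, $X$ is $\Sigma\times D^2$ with $X_i$ attached along $\Sigma_i\times J_i$, for disjoint arcs $J_i\subset\partial D^2$. Cut $D^2$ into half disks $D_i\supset J_i$ along a diameter $J$. The handles of $\Sigma_2$ over $D_1$, and those of $\Sigma_1$ over $D_2$, are $4$--balls attached along $3$--balls, and can be discarded. What remains is $X_1\cup X_2$, glued along $A\times J$. In $X_i=N_i\times I$ this region is the product of $I$ with an annulus in $\partial N_i$ around the slope, and the lemma follows.
\end{proof}

If the $X_i$ are Lefschetz fibrations, the same decomposition identifies $X$ with the fibration given by the concatenated factorization.

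\smallskip
We now give two models for the trefoil exterior $M$. For the first one, take a disk with six holes $a,b,1,2,3,4$, placed in this order on a circle, and put $P=\{1,2,3,4\}$. For a set $S$ of holes, let $c_S$ be the convex curve around $S$, and let $t_S$ be the twist along it. The radial loops from the center give free generators $a,b,p_1,\dots,p_4$ of the fundamental group, and $c_S$ represents the product of those in $S$, taken in cyclic order.

\begin{lemma}\label{planar}
The five twists $t_{a1},\,t_{a234},\,t_{b12},\,t_{b3},\,t_{b4}$ can be ordered so that their product $\beta$ is the identity near $c_{ab}$ and near $c_P$. The resulting Lefschetz fibration has fundamental group
\[G=\langle a,b\mid a^2=b^3\rangle ,\]
with $p_1=a^{-1}$. With the splitting curve $c_P$, it is a model for $M$.
\end{lemma}

\begin{proof}
Let $x\in\{a,b\}$, and divide $P$ into consecutive blocks $S_1,\dots,S_k$. Applying the lantern relation $k-1$ times gives the daisy relation \cite{PV}: in a suitable order,
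\begin{equation}\label{daisy}
\prod_i t_{xS_i}=t_x^{k-1}\,t_{S_1}\cdots t_{S_k}\,t_{xP}\,t_P^{-1}.
\end{equation}
Use this for $x=a$ with the blocks $1,234$, and for $x=b$ with the blocks $12,3,4$. Multiply the two products in the order for which the lantern relation turns $t_{aP}$ and $t_{bP}$ into $t_at_bt_Pt_{abP}t_{ab}^{-1}$. Twists supported inside $c_P$ commute with $t_{aP}$ and $t_{bP}$, so
\[\beta=t_a^2\,t_b^3\,t_1t_3t_4\,t_{abP}\,t_P^{-1}\,t_{ab}^{-1}\,\beta',\]
where $\beta'$ is the product of $t_{234}$ and $t_{12}$ in some order. All of these curves can be made disjoint from $c_{ab}$ and $c_P$.

The relators $ap_1$, $bp_1p_2$, $bp_3$, $bp_4$ give $p_1=a^{-1}$, $p_2=ab^{-1}$ and $p_3=p_4=b^{-1}$. The remaining relator $ap_2p_3p_4$ becomes $a^2b^{-3}$.

Now consider \eqref{daisy} on the subsurface bounded by $c_{xP}$, $c_x$ and the $c_{S_i}$. Its left side is a $k$--fold stabilization of the trivial open book on an annulus. So its total space is $S^1\times D^3$, in which $c_P$ represents $k$ times a generator. By the right side, the torus swept out by $c_P$ divides the boundary into two Seifert fibered spaces over the disk, each with at most one exceptional fiber. These are solid tori. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ \cite{LP}, so we have a model for the solid torus, whose slope winds $k$ times.

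The whole page is obtained from these two subsurfaces as in Lemma~\ref{glue}. Hence our fibration is a model for two solid tori glued along annuli which wind $2$ and $3$ times, and this union is $M$.
\end{proof}

The analogous relation with two blocks for each of $a$ and $b$ gives the twisted $I$--bundle over the Klein bottle, as in \cite{Ba,Oz}. Related planar contact structures on Seifert fibered spaces appear in \cite{CM}. The next device is similar to the one used in \cite{GGP} to realize fundamental groups.

\begin{lemma}\label{word}
Let $r$ be a word in $a,b,p_1,\dots,p_4$. One can add $j$ holes to the circle, between $4$ and $a$, and find convex curves $u_1,\dots,u_j,d$ with the following properties. The twists $t_{u_i}$ are successive stabilizations, and $d$ represents $r$ modulo the $u_i$. If $r$ involves only $a$ and $b$, all the new curves lie outside $c_P$.
\end{lemma}

\begin{proof}
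Adding a hole $e$, with the twist around $e$ and an older hole $s$, is a stabilization. It imposes the relation $e=s^{-1}$. A second such step gives a hole equal to $s$. In this way create one new hole for each letter of $r$, placed in the order of the letters, and let $d$ enclose exactly these holes.
\end{proof}

Let $\phi_r=t_d\,t_{u_j}\cdots t_{u_1}\,\beta$ be the resulting monodromy. It is not a product of boundary twists. Indeed, the signed number of twist curves enclosing a given pair of holes depends only on the mapping class. For a product of boundary twists it is the same for all pairs, while for $\phi_r$ it is $0$ on $\{a,b\}$ and $1$ on $\{a,1\}$.

\smallskip
Our second model for $M$ has the meridian as its slope.

\begin{lemma}\label{genusone}
The trefoil exterior has a model whose slope is the meridian and whose page has genus one. So does the exterior of the granny knot, the connected sum of two trefoils of the same handedness.
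\end{lemma}

\begin{proof}
Let $F=\{y^2-x^3=1\}\subset\C^2$, a punctured torus. The sixth roots of unity act freely on $F\times\C^*$ by $\zeta(x,y,w)=(\zeta^2x,\zeta^3y,\zeta^{-1}w)$. The map $(w^2x,w^3y)$ identifies the quotient with the complement of the cuspidal cubic in $\C^2$. Write $w=e^{s+i\theta}$. On the end of $F$ use the coordinate $z=y/x=\sqrt\rho\,e^{i\alpha}$.

Choose an invariant, exhausting, strictly subharmonic function $\psi$ on $F$ which equals $\rho/2$ for $\rho\geq\rho_0-1$, where $\rho_0$ is large. Then $\psi+s^2/2$ gives a Stein structure on the quotient. Its Liouville form is $\Lambda=-d^{\C}\psi+s\,d\theta$, which equals $\rho\,d\alpha+s\,d\theta$ over the end.

Let $X$ be the compact domain bounded by a \emph{top} in $\{s=6\}$, a \emph{bottom} in $\{s=-1\}$, and the hypersurface over the broken line in the $(\rho,s)$--plane with vertices
\[v_1=(\rho_0,6),\qquad v_2=(\rho_0+1,1),\qquad v_3=(\rho_0+5,-1).\]
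Round the corners. The Liouville field has $s$--component $s\,\partial_s$, and equals $\rho\,\partial_\rho+s\,\partial_s$ over the end, so it points out of $X$. Thus $X$ is a Stein domain. It is diffeomorphic to $M\times I$, with $\partial M\times\{0\}$ the torus $T$ over $v_2$.

The Reeb field $R$ is a positive multiple of $\nu_1\partial_\alpha+\nu_2\partial_\theta$, where the outward normal $(\nu_1,\nu_2)$ equals
\[(0,1),\qquad(5,1),\qquad(1,2),\qquad(0,-1)\]
on the top, the first edge, the second edge and the bottom, respectively. At each corner it is a positive combination of the two adjacent values. The angles
\[\vartheta_1=6\theta,\qquad\vartheta_2=\alpha+\theta,\qquad\vartheta_3=5\alpha-\theta\]
descend to the quotient, and each consecutive pair gives coordinates on the quotient tori. From the list of normals, $R(\vartheta_j)>0$ near $v_j$, and $R(\vartheta_j)=R(\vartheta_{j+1})>0$ along the $j$th edge.

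Since $xy/z^5\to1$ at the puncture, we can deform $xy$ over the end, without creating zeros, to a function $q$ on $F$ which satisfies $q\circ\zeta=\zeta^5q$ and equals $e^{5i\alpha}$ for $\rho\geq\rho_0$. Define $\Phi\colon\partial X\to\C$ by
\[
\Phi=\begin{cases}
e^{i\vartheta_1}&\text{on the top,}\\
e^{i\vartheta_j}&\text{near }v_j,\\
(1-\chi)e^{i\vartheta_j}+\chi e^{i\vartheta_{j+1}}&\text{along the $j$th edge,}\\
q\,e^{-i\theta}&\text{on the bottom,}
\end{cases}
\]
where $\chi$ increases from $0$ to $1$ along each edge, with $\chi'>0$ where $\chi=1/2$. Then $d\Phi(R)=i\kappa\Phi$ for a positive function $\kappa$. So the zero set of $\Phi$ consists of Reeb orbits, and $\arg\Phi$ increases along $R$ elsewhere.

The zeros are transverse, and positive with respect to $d\Lambda$. On the bottom this holds because $xy$ is holomorphic with simple zeros. At the zero on the $j$th edge, $d\,\mathrm{Re}\,\Phi\wedge d\,\mathrm{Im}\,\Phi=d\chi\wedge d(\vartheta_{j+1}-\vartheta_j)$. This is a positive multiple of $d\Lambda$, because $v_{j+1}-v_j$ is the coefficient vector of $\vartheta_{j+1}-\vartheta_j$. Hence $\arg\Phi$ is an open book supporting the contact structure on $\partial X$.

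The page $\{\arg\Phi=0\}$ meets the top in a copy of $F$. It meets each edge region in a punctured annulus, parametrized by $\chi$ and $\vartheta_{j+1}-\vartheta_j$. It meets the bottom in $(F\setminus\{xy=0\})/(\Z/6)$, a twice punctured disk. So the page has genus one. It meets $T$ in the circle $\{\vartheta_2=0\}$, and near $T$ the monodromy flow can be taken to be a rotation, so this circle is a splitting curve. Along it, the ratio $zw$ of the two coordinates of $\C^2$ is constant, while the defining polynomial $w^6$ of the cubic winds once. Hence it is the meridian.

Now apply Lemma~\ref{glue} to two copies of this model. The result is a model for the granny knot exterior, with meridional slope. On the planar side of $A$, put the two sets of feet in disjoint arcs, so that this side stays planar. On the other side, the $i$th copy has two handles, with feet in the cyclic order $x_iy_ix_iy_i$. Interleave them as
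\[x_1x_2\,y_1y_2\,x_2x_1\,y_2y_1.\]
The handles of the second copy are then parallel to those of the first, so the genus is still one. (Compare \cite{OS}, where connected sums are shown not to increase the support genus.)
\end{proof}

The next proposition lets us make the boundary hyperbolic at no cost in genus or homotopy type.

\begin{proposition}\label{hyp}
Let $(Y,\xi)$ be supported by $(\Sigma,\phi)$, where $\phi$ is not a product of boundary twists. For all large $k$ there is a Stein cobordism $W_k$ from $(Y,\xi)$ to a contact manifold $(Y_k,\xi_k)$ such that:
\begin{enumerate}
\item $Y_k$ is hyperbolic, and infinitely many of the $Y_k$ are distinct;
\item $\xi_k$ is supported by an open book which becomes $(\Sigma,\phi)$ after capping off two binding components;
\item the inclusion $Y\to W_k$ is a homotopy equivalence;
\item attaching one $2$--handle along $Y_k$ turns $W_k$ into $(Y\times I)\,\#\,\CPb$, relative to $Y$.
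\end{enumerate}
\end{proposition}

\begin{proof}
Make two new holes $e,e'$ in a collar of $\partial\Sigma$, and let $d_0$ be a curve in the collar enclosing both. Let $f$ push $e$ along a filling loop. As a mapping class of the punctured page, $f$ is pseudo-Anosov \cite{Kr}. Put $d_k=f^k(d_0)$ and $\phi_k=t_{d_k}t_e\,\phi$. Let $W_k$ consist of the $1$--handles for $e$ and $e'$, together with the Weinstein $2$--handles for $t_e$ and $t_{d_k}$.

Once the hole $e$ is filled, $d_k$ is parallel to $e'$. This gives (2). It also gives (3): the $2$--handle for $t_e$ cancels the $1$--handle for $e$, and $d_k$ is then homotopic to a loop running once over the other $1$--handle. For (4), cap off $e$. This cancels the $1$--handle for $e$, and turns the handle for $t_e$ into a blow-up. The remaining two handles then cancel.

It remains to prove (1). In the mapping class group of the punctured page we have $\phi_k=f^k\,t\,f^{-k}\phi$, where $t=t_{d_0}$. Both $t$ and $\phi$ fix $d_0$, and both have infinite order. For $\phi$, this is because it is nontrivial and is the identity on the twice punctured disk bounded by $d_0$. The curve complex is Gromov hyperbolic, and $f$ acts on it loxodromically \cite{MM}. The stabilizer of either fixed point of $f$ at infinity is virtually cyclic \cite{BF}, so it contains neither $t$ nor $\phi$. Therefore, for a fixed vertex $v$, the Gromov products
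\[(f^{-k}v\mid tf^{-k}v)_v\qquad\text{and}\qquad(f^kv\mid\phi f^kv)_v\]
are bounded independently of $k$.

Join the points $v,\ f^kv,\ f^ktv,\ f^ktf^{-k}v,\ \phi_kv$ by geodesics, and translate this path by all powers of $\phi_k$. Segments of fixed length alternate with segments whose length tends to infinity with $k$, and the overlaps are bounded by the above. So for large $k$ the path is a uniform quasi-geodesic, and the stable translation length of $\phi_k$ tends to infinity. In particular, $\phi_k$ is pseudo-Anosov, and by Thurston's theorem the complement of the binding is hyperbolic.

Fix a puncture. The complex of arcs with an end at this puncture maps to the curve complex by an equivariant, coarsely Lipschitz map, so the stable translation length of $\phi_k$ on it also tends to infinity. Let $E_k$ be the \emph{height} of the corresponding maximal cusp, that is, its area divided by the length of the page slope. Futer and Schleimer \cite{FS} bound $E_k$ below by this translation length times a positive constant depending only on the page. Hence $E_k\to\infty$.

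The page slope has length at most $6|\chi|$, where $\chi$ is the Euler characteristic of the page \cite{Ag}. Every other slope has length at least $E_k$. So the meridian of the binding satisfies $\mathrm{length}^2/\mathrm{area}\geq E_k/(6|\chi|)$, and its normalized length tends to infinity on every cusp. By the universal Dehn filling theorem of Hodgson and Kerckhoff \cite{HK}, $Y_k$ is hyperbolic for large $k$, and the binding components are geodesics whose lengths tend to zero. This proves (1).
\end{proof}

For planar open books, the following statement is known \cite{GGP}.

\begin{proposition}\label{balls}
Suppose that $Y$ is a homology sphere, and that some open book supporting $\xi$ becomes an open book on $S^3$ after capping off part of its binding. Then every Stein filling of $(Y,\xi)$ is a homology ball.
\end{proposition}

\begin{proof}
Let $X$ be a Stein filling. Capping off embeds it symplectically in a weak filling $Z$ of a contact $3$--sphere. Such a filling is a blow-up of the ball \cite{El,Mc1}, so $H_2(Z)$ has an orthogonal basis of symplectic spheres of square $-1$.

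Since $Y$ is a homology sphere, $H_2(X)$ is a unimodular sublattice of $H_2(Z)$, and hence an orthogonal summand. The lattice is definite, so each basis vector lies either in $H_2(X)$ or in its orthogonal complement. The first case is impossible, because the symplectic form is exact on $X$. Thus $H_2(X)=0$. Finally, $X$ has no handles of index above two, so $H_3(X)=0$ and $H_1(Y)\to H_1(X)$ is onto.
\end{proof}

Our last preliminary result distinguishes smooth structures. It adapts the method of \cite{Go} and \cite{FPS} to the two cases we need.

\begin{proposition}\label{sw}
Let $N$ be either
\begin{enumerate}
\item[(i)] the exterior of the granny knot, or
\item[(ii)] the product of a one-holed torus with a circle.
\end{enumerate}
There is a slope $\sigma$ on $T=\partial N\times\{0\}$, equal in case (ii) to the boundary of the one-holed torus, with the following property. Let $B$ be obtained from $N\times I$ by attaching $2$--handles along any link $K\subset DN\setminus T$. If the framings are sufficiently negative, then no nonzero power of $h_\sigma$ extends to a diffeomorphism of $B\,\#\,j\CPb$, for any $j\geq0$.
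\end{proposition}

\begin{proof}
Given $\sigma$, let $U$ be the Dehn filling of $N$ along $\sigma$, and let $o$ be the core of the filling. Regard $I$ as an arc in $S^1$, and put
\[X_\infty=(U\times I)\cup(\nu(o)\times S^1)\subset U\times S^1,\qquad L=o\times S^1 .\]
Then $\partial X_\infty=DN$. Moreover, $X_\infty$ is obtained from $N\times I$ by the surgery which kills $\sigma$ on an interior copy of $T$, and $L$ is the core of this surgery. We claim that there is a compact $4$--manifold $V$ with $b^+(V)\geq2$ such that $\pi_1(\partial V)\to\pi_1(V)$ is trivial, and such that $Z_\infty=X_\infty\cup V$ is a closed symplectic manifold with $[\omega]\cdot L=0$. Reflecting $I$ reverses the orientation of $N\times I$ and inverts $h_\sigma$, so either orientation will do.

\smallskip
\emph{Case (ii).} Here $U\times S^1=T^4$, with coordinates $(x,y,\theta,s)$, and $L$ is a $(\theta,s)$--torus. Take $\omega=(dx+dy)\wedge d\theta+ds\wedge dx$. The complement of $X_\infty$ is the product of $N$ with an arc. It contains an $(x,\theta)$--torus and a $(y,\theta)$--torus at different values of $s$, and both are symplectic. Let $V$ be the result of symplectically summing this complement with an elliptic K3 surface along each of them. The complement of a fiber in K3 is simply connected and has $b^+=2$, and the two tori carry generators of $\pi_1(N)$. So $V$ is simply connected and has the required properties.

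\smallskip
\emph{Case (i).} Let $O_1$ be a hyperbolic disk with geodesic boundary and cone points of orders $2$ and $3$. Let $U$ be the unit tangent bundle of the double of $O_1$, and let $o$ be the closed orbit of the geodesic flow given by one orientation of $\partial O_1$.

Filling the unit tangent bundle of $O_1$ along $o$ gives a Seifert fibered space with exceptional fibers of orders $2$ and $3$, and with Euler number $\pm\chi(O_1)=\mp1/6$. This is $S^3$. So each half of $U$ is a trefoil exterior with meridian $o$. The reflection of the double lifts to an orientation preserving diffeomorphism of $U$ exchanging the halves, so the two trefoils have the same handedness. Hence $U\setminus\nu(o)$ is the granny knot exterior $N$. We take $\sigma$ to be the meridian of $o$.

The standard coframe on $U$ satisfies
\[d\eta_1=\eta_3\wedge\eta_2,\qquad d\eta_2=\eta_1\wedge\eta_3,\qquad d\eta_3=\eta_1\wedge\eta_2 ,\]
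and the geodesic vector field $v$ is dual to $\eta_1$. As in \cite{Mc2,Mi}, the form $(\eta_2+\eta_3)+s(\eta_2-\eta_3)$ makes $U\times I$ a Liouville domain, with Liouville field $v+2s\,\partial_s$. The contact structures on its two boundary components are $\ker\eta_2$ and $\ker\eta_3$. They meet transversely along $v$, so $o$ is Legendrian in both, with the same contact framing. The Liouville connected sum along ribbons of $o\times\{1\}$ and $o\times\{-1\}$ is therefore diffeomorphic to $X_\infty$. In particular, $X_\infty$ is a Liouville domain, and $L$ has zero area.

To build $V$, attach Weinstein handles along generators of $\pi_1(DN)$, and along two split knots with Thurston--Bennequin number at least $2$ in a Darboux ball. Then add a concave filling \cite{EH}. This proves the claim.

\smallskip
Now let $Z_n=(N\times I)\cup_{h_\sigma^n}V$. The torus $T$ bounds $N$, and $\sigma$ is null-homotopic in $V$, so \eqref{mms} applies. By Taubes' theorem, $|\SW_{Z_n}(\mathfrak s_n)|\to\infty$ as $|n|\to\infty$.

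The components of $K$ bound immersed disks in $V$. Blowing up the double points makes the disks embedded and disjoint, and each further blow-up on a disk lowers its framing by one. So for all sufficiently negative framings, $B$ embeds in $Z_0\,\#\,l\CPb$ for some $l$, and regluing $B$ by $h_\sigma^n$ gives $Z_n\,\#\,l\CPb$.

Suppose that $h_\sigma^n$ extends over $B\,\#\,j\CPb$ for some $n\neq0$. Then the manifolds $Z_{mn}\,\#\,(l+j)\CPb$, for $m\in\Z$, are all diffeomorphic. By the blow-up formula their Seiberg--Witten invariants are unbounded. This is impossible, since one manifold has only finitely many basic classes.
\end{proof}

\section{Constructions of infinitely many fillings}

We start with the groups which distinguish the fillings in Theorem~A. In $G=\langle a,b\mid a^2=b^3\rangle$, put $g=ab$ and
\[r_n=(g^{n+1}a\,g^{-n}a^{-1})^5\,a^{-8},\qquad G_n=G/\langle\!\langle r_n\rangle\!\rangle .\]

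\begin{lemma}\label{groups}
The groups $G_n$ are perfect, and they fall into infinitely many isomorphism classes.
\end{lemma}

\begin{proof}
The abelianization $\varepsilon\colon G\to\Z$ has $\varepsilon(a)=3$ and $\varepsilon(b)=2$. So $\varepsilon(r_n)=25-24=1$, and $G_n$ is perfect.

Let $\Omega=\mathbb F_5\cup\{\infty\}$. Define $\kappa\colon\Omega\to\Z$ by $\kappa(\infty)=1$, $\kappa(0)=-1$, and $\kappa=0$ elsewhere. Consider the permutations of $\Omega\times\Z$ given by
\[a(x,k)=(-1/x,\ k),\qquad g(x,k)=(x+1,\ k+\kappa(x)).\]
Then $a^2$ acts trivially. The permutation $b=a^{-1}g$ acts on $\Omega$ with cycles $(\infty\ 0\ 4)$ and $(1\ 2\ 3)$, and $\kappa$ sums to zero over each of them. So $b^3$ also acts trivially, and we have an action of $G$. It is transitive on $\Omega$.

The element $g^5$ acts as the translation $(x,k)\mapsto(x,k+v(x))$, where $v(\infty)=5$ and $v=-1$ elsewhere. Let $n=5m$ with $m\geq0$. Then $g^na\,g^{-n}a^{-1}$ is the translation by $m\,(v(x)-v(-1/x))=6m\,\kappa(x)$. Hence $g^{n+1}a\,g^{-n}a^{-1}$ sends $(x,k)$ to $(x+1,\ k+(6m+1)\kappa(x))$, and $r_n$ is the translation by $(6m+1)\,v$.

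Let $H<G$ be the stabilizer of $\infty\in\Omega$, and let $\delta\colon H\to\Z$ record the shift on $\{\infty\}\times\Z$. The subgroup $H$ contains all conjugates of $r_n$, so its image $H_n$ has index six in $G_n$. On these conjugates, the pair $(\varepsilon,\delta)$ takes exactly the two values
\[\bigl(1,\ 5(6m+1)\bigr)\qquad\text{and}\qquad\bigl(1,\ -(6m+1)\bigr).\]
Since $\delta(g)=1$, the group $H_n$ maps onto $\Z/(6m+1)$.

We claim that $H_1(H_n)$ is finite. Dividing $H$ by the central element $a^2$ gives a subgroup of $\Z/2*\Z/3$. Its quotient graph has six edges, and six vertices, namely the four orbits of $a$ and the two orbits of $b$ on $\Omega$. So this subgroup has $b_1=1$, and $b_1(H)\leq2$. The two values above are linearly independent, so the conjugates of $r_n$ span $H_1(H;\mathbb Q)$. This proves the claim.

Thus $G_{5m}$ has a subgroup of index six whose abelianization is finite, of order at least $6m+1$. A finitely generated group has only finitely many subgroups of index six, so it is isomorphic to $G_{5m}$ for only finitely many $m$.
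\end{proof}

\begin{theorem}[Theorem~A]
Infinitely many planar contact hyperbolic homology spheres have infinitely many homotopy inequivalent Stein fillings, and no Stein fillings other than homology balls.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{word} to $r=(abap_1)^5p_1^8$, and let $(Y,\xi)$ be supported by the planar open book with monodromy $\phi_r$. One of the two twists $t_{ab}^{\pm1}$ conjugates $a$ and $b$ by $g=ab$, and fixes the other generators. Call it $\tau$. By Lemma~\ref{planar} it commutes with $\beta$, so
\[\phi_r=t_d\,t_{u_j}\cdots t_{u_1}\,(\tau^{-n}\beta\,\tau^n)\]
gives a positive factorization for every $n$. Let $X_n$ be the corresponding Stein filling.

After a global conjugation by $\tau^n$, the vanishing cycles of $X_n$ are the five curves of Lemma~\ref{planar}, together with the $\tau^n(u_i)$ and $\tau^n(d)$. Hence $\pi_1(X_n)$ is the quotient of $G$ by $\tau^n(r)$. Since $p_1=a^{-1}$ in $G$, this element is $r_n$, and $\pi_1(X_n)=G_n$.

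There are $6+j$ holes and $6+j$ vanishing cycles, so $\chi(X_n)=1$. As $G_n$ is perfect, $X_n$ is a homology ball. By Proposition~\ref{hyp}, the manifolds $X_n\cup W_k$ are Stein fillings of the planar hyperbolic contact manifold $(Y_k,\xi_k)$, with the same homotopy types as the $X_n$. In particular $Y_k$ is a homology sphere. By Lemma~\ref{groups}, infinitely many of these fillings have distinct fundamental groups.

Capping off all but one binding component of a planar open book gives $S^3$. So Proposition~\ref{balls} applies to $(Y_k,\xi_k)$.
\end{proof}

The other two theorems use the following passage from twists which do not extend to fillings which are not diffeomorphic.

\begin{lemma}\label{absolute}
Let $B$ be a Stein filling of an open book with a splitting curve $\gamma$, whose monodromy is not a product of boundary twists. Let $h$ be a twist along $T_\gamma$, no nonzero power of which extends smoothly over $B\,\#\,\CPb$. For $W_k$ as in Proposition~\ref{hyp}, the manifolds
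\[X_n=B\cup_{h^n}W_k\]
are Stein fillings of $(Y_k,\xi_k)$, homotopy equivalent to $B$, and each of them is diffeomorphic to only finitely many of the others. If $h$ extends to a homeomorphism of $B$, they are all homeomorphic.
\end{lemma}

\begin{proof}
By Lemma~\ref{contact} we may take $h$ to be a contactomorphism. So $X_n$ is obtained from $B$ by attaching Weinstein handles, and it is a Stein filling of $(Y_k,\xi_k)$. The assertion about homotopy type follows from Proposition~\ref{hyp}(3), and the one about homeomorphisms is immediate.

The mapping class group of a closed hyperbolic $3$--manifold is finite \cite{GMT}. So if infinitely many $X_n$ were diffeomorphic, there would be a diffeomorphism $X_n\to X_m$, with $n\neq m$, equal to the identity on $Y_k$. Extend it over the $2$--handle of Proposition~\ref{hyp}(4). This gives an extension of $h^{n-m}$ over $B\,\#\,\CPb$, contrary to the hypothesis.
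\end{proof}

\begin{theorem}[Theorem~B]
Infinitely many contact hyperbolic homology spheres of support genus at most one have infinitely many pairwise homeomorphic, non-diffeomorphic contractible Stein fillings, and no Stein fillings other than homology balls.
\end{theorem}

\begin{proof}
Let $N$ be the granny knot exterior, and take its genus--$1$ model from Lemma~\ref{genusone}. Attach a Weinstein handle along a parallel copy of the splitting curve $\gamma$, on the planar side. By adding holes on that side, make its framing negative enough for Proposition~\ref{sw}(i).

The result is a Stein filling $B$ of a genus--$1$ open book, for which $\gamma$ is still a splitting curve. Smoothly, $B$ is $N\times I$ with a $2$--handle attached along a meridian. It is therefore simply connected with $\chi(B)=1$, and being Stein, it is contractible. Its monodromy is not a product of boundary twists, since on a genus--$1$ page that would force $b_1(\partial B)\geq2$.

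Apply Lemma~\ref{absolute} with $h=h_\sigma$. The fillings $X_n$ are contractible and represent infinitely many diffeomorphism types. They have the same boundary, so they are homeomorphic by Freedman's theorem \cite{Fr}.

Finally, in the open book for $(Y_k,\xi_k)$, cap off the two new binding components and all those on the planar side of $\gamma$. That side becomes a disk with trivial monodromy, and sweeps out a solid torus with meridian $\gamma$. The other side is still $N$, with $\gamma$ as the meridian of the knot. So the capped off manifold is $S^3$, and Proposition~\ref{balls} applies.
\end{proof}

\begin{remark}[Stein corks]
The pair $(B,h_\sigma)$ above is an infinite order Stein cork whose twist is a contactomorphism. The first infinite order Stein corks are due to Teng \cite{Te}. That twists of this kind give corks for certain connected sums of torus knots was shown by Dai, Mallick and Zemke \cite{DMZ}, using Heegaard Floer homology.
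\end{remark}

\begin{theorem}[Theorem~C]
Infinitely many planar contact hyperbolic $3$--manifolds have infinitely many pairwise homeomorphic, non-diffeomorphic Stein fillings with $\pi_1\cong\Z$ and $b_2=1$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{word} to $r=aba^{-1}b^{-1}$, and lower the framing of $d$ by adding further holes outside $c_P$. This gives a planar Lefschetz fibration $B$, for which $c_P$ is a splitting curve. As for $\phi_r$, its monodromy is not a product of boundary twists. By Lemma~\ref{planar}, $B$ is $M\times I$ with one $2$--handle attached along a null-homologous knot disjoint from $T=\partial M\times\{0\}$. The framing $-l$ is as negative as we wish. We have $\pi_1(B)=G/[G,G]=\Z$ and $b_2(B)=1$. Let $h$ be the twist along $T$ in the direction of the longitude $\lambda$ of the trefoil.

The trefoil is fibered, with monodromy of order six. So the $6$--fold cyclic cover of $M$ is the manifold $N$ of Proposition~\ref{sw}(ii), and $\lambda$ lifts to $\sigma$. The corresponding cover $\widetilde B$ of $B$ is $N\times I$ with six $2$--handles, whose framings tend to $-\infty$ as $l$ grows. The twist $h$ lifts to $h_\sigma$. An extension of $h^n$ over $B\,\#\,\CPb$ would lift to an extension of $h_\sigma^n$ over $\widetilde B\,\#\,6\CPb$. For large $l$, this forces $n=0$.

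To extend $h$ topologically, we use the following case of a theorem of Conway and Powell \cite[Theorem~1.10]{CP}. Suppose that $\pi_1(B)=\Z$, that $\pi_1(\partial B)\to\pi_1(B)$ is onto, and that the Alexander module $H_1(\partial B;\Z[t^{\pm1}])$ is torsion. Then an orientation preserving homeomorphism of $\partial B$ extends over $B$, provided that it preserves the map to $\Z$ and acts trivially on this module.

In our case the surjectivity holds because $B$ is Stein. The module is presented by the equivariant intersection form of $B$, a $1\times1$ matrix which equals $-l\neq0$ at $t=1$, so it is torsion. Since $\lambda$ maps to zero in $\Z$, the twist $h$ preserves the map to $\Z$. In the infinite cyclic cover of $\partial B$, the preimage of $T$ is a connected, separating cylinder. The lift of $h$ adds to a $1$--cycle a multiple of the lift of $\lambda$, given by the intersection number of the cycle with this cylinder, and that number is zero. So $h$ extends to a homeomorphism of $B$, and Lemma~\ref{absolute} completes the proof.
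\end{proof}

\begin{remark}[Planar contractible fillings]\label{open}
We do not know whether a planar contact $3$--manifold can have infinitely many contractible, or even simply connected, Stein fillings up to diffeomorphism. Lemma~\ref{absolute} preserves planarity. So it would be enough to find one contractible planar Lefschetz fibration with a splitting curve, and a twist no nonzero power of which extends after a blow-up. For the planar model of the trefoil exterior, our argument detects the twist only in a finite cover, and this is why Theorem~C has nontrivial fundamental group. For the granny knot it needs no cover, but our model has genus one.
\end{remark}

\end{document}
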